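# Optimal entanglement and EPR steering of two rotating mirrors in a double Laguerre-Gaussian cavity with YIG spheres or any other mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise and photon loss limit the entanglement and EPR steering of massive objects. We determine this limit exactly for two rotating mirrors, each in its own Laguerre-Gaussian (LG) cavity, in the linearized model with high mechanical quality factor. The cavities may be linked by a yttrium iron garnet (YIG) sphere or by any other quantum controller. We characterize all covariance matrices that the mirrors can reach at late times. In terms of the quantum cooperativities $C_1,C_2$ of the two arms, Gaussian entanglement is possible if and only if $C_1C_2>1$. For $C_1=C_2=C$, the optimal logarithmic negativity is $\frac12\ln C$ and the optimal Gaussian steering is $\frac12\ln[(1+C)/4]$, whenever these are positive. For passive networks, the same expressions are upper bounds with $C$ replaced by $4C^2/(4C+1)$. Two low-loss YIG spheres, with bias fields modulated in antiphase, reach the passive bounds in the resolved-sideband limit, continuously and without measurement.

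**Keywords:** Cavity optomechanics; Laguerre-Gaussian cavity; Rotating mirrors; Entanglement; Gaussian steering; Quantum control; YIG.

## I. Introduction

Radiation pressure can entangle mechanical oscillators, and such entanglement has been stabilized in the laboratory [1]. Its rotational counterpart is the torque that an LG mode exerts on a spiral mirror [2]. Proposals for entangling two rotating mirrors use an atomic reservoir [3] or a parametric amplifier [4]. Chabar, Amghar, Singh and Amazioug [5] linked two LG cavities by a YIG sphere. For selected parameters, they reported numerically a logarithmic negativity of up to 1.25, one-way and two-way steering, and entanglement surviving near 300 K.

Stronger protocols are known for vibrating mirrors. Reservoir engineering gives squeezing and entanglement that grow with the cooperativity [6–9], and coherent feedback can improve them [10]. Müller-Ebhardt et al. [11] showed that homodyne detection entangles two test masses if force and sensing noise lie far enough below the standard quantum limit. Each of these works optimizes within one family of protocols.

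Upper bounds are known in other settings. Those of Refs. [12,13] concern continuous monitoring of the baths of a fixed quadratic Hamiltonian. Noise inequalities [14,15] give conditions under which a bilinear coupling preserves separability. To our knowledge, the optimum over all mediators, at given coupling, loss and temperature, has not been determined.

In this work we find that optimum for the double LG cavity. The method draws on quantum estimation theory, in particular the Cramér-Rao bound for waveforms [16], the sensitivity floor set by intracavity loss [17], and the logarithmic derivatives studied by Yamagata [18]. Our duality step is a control analogue of the relation between those derivatives and the Holevo bound [18–20], and we prove the form we need. Our YIG scheme combines Bogoliubov-mode cooling [6–9] with polaritons placed on both sidebands [21] and Floquet coupling of polaritons [22].

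Section II specifies the model and the allowed controllers. Section III derives the reachable covariance matrices, and Sec. IV converts them into bounds on the correlations. Section V shows that the bounds are tight and compares them with earlier results. Section VI concludes.

## II. Model

Mirror $j=1,2$ has angular displacement $\phi_j$ and angular momentum $L_j$, with $[\phi_j,L_j]=i$. The fluctuation of its LG mode is $a_j=(X_j+iY_j)/\sqrt2$. With $\hbar=1$, the linearized Hamiltonian is

$$H=\sum_j\Big[\frac{\omega_j}{2}(\phi_j^2+L_j^2)-G_j(t)X_j\phi_j\Big]+H_c. \tag{1}$$

The optorotational coupling is any prescribed function with $0\le G_j(t)\le G_j$. A drive phase can be absorbed into $a_j$ and $H_c$, so multitone driving is included.

The term $H_c$ describes the *controller*. In Ref. [5] it consists of the cavity detunings and one damped magnon mode. We allow any quantum operations on the cavity modes and on auxiliary systems, including extra ports, squeezing, nonlinearities, measurement and feedback. The controller has no direct access to the mirrors, to their baths, or to a loss channel of amplitude decay rate $\kappa_j$ in each cavity. In Ref. [5], $\kappa_j$ is the whole cavity decay rate.

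Let $r=(\phi_1,L_1,\phi_2,L_2)^T$, $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $\Omega=J\oplus J$ and $A=\omega_1J\oplus\omega_2J$. Let $e_j$ and $f_j$ be the unit vectors along $\phi_j$ and $L_j$. The Langevin equations are

$$\begin{aligned}\dot r&=Ar+\sum_jG_j(t)X_jf_j+\xi,\\ \dot a_j&=-\kappa_ja_j+\tfrac{i}{\sqrt2}G_j(t)\phi_j+\sqrt{2\kappa_j}\,a_j^{\rm in}+\text{controller terms}.\end{aligned} \tag{2}$$

The inputs $a_j^{\rm in}=(X_j^{\rm in}+iY_j^{\rm in})/\sqrt2$ are in vacuum. The Gaussian thermal torque obeys $\langle\xi(t)\xi^T(t')\rangle=N\delta(t-t')$, where $N={\rm diag}(0,D_1,0,D_2)$ and $D_j=\gamma_j(2\bar n_j+1)$.

Throughout, we take the high-$Q$ limit in which the mechanical damping $\gamma_j\to0$ at fixed $D_j$. For the mirrors of Ref. [5], $\gamma_j/D_j<10^{-4}$ at 10 K. The results depend only on the quantum cooperativities

$$C_j=\frac{G_j^2}{4\kappa_jD_j},\qquad \nu_j\equiv C_j^{-1/2}. \tag{3}$$

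## III. Covariance matrix of the steady state

Let $V$ be the symmetrized covariance matrix (CM) of $r$. For $|\sigma|<1$, set $\mu_j=G_j^2/[\kappa_j(1-\sigma^2)]$ and $M={\rm diag}(\mu_1,0,\mu_2,0)$. Consider the Riccati equation

$$\dot\Sigma_\sigma=A\Sigma_\sigma+\Sigma_\sigma A^T+N-\Sigma_\sigma M\Sigma_\sigma,\qquad \Sigma_\sigma(0)=0. \tag{4}$$

The pair $(A,N)$ is controllable and $(A,M)$ is observable. Hence $\Sigma_\sigma(t)$ tends to the unique positive stationary solution $\Sigma_\sigma=\Sigma_{\sigma,1}\oplus\Sigma_{\sigma,2}$, and $A-\Sigma_\sigma M$ is stable [23].

A block $\begin{pmatrix}a&b\\b&d\end{pmatrix}$ of this solution satisfies $2\omega b=\mu a^2$, $\omega(d-a)=\mu ab$ and $2\omega b+\mu b^2=D$. It is therefore smooth in $\sigma$ and vanishes as $|\sigma|\to1$. These equations also give $ad-b^2=a^2+b^2=D/\mu$, that is,

$$\det\Sigma_{\sigma,j}=\tfrac14(1-\sigma^2)\nu_j^2. \tag{5}$$

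Our central result is that *the closure of the set of CMs reachable at late times consists exactly of the real symmetric solutions of*

$$V+\frac{i\sigma}{2}\Omega\ \ge\ \Sigma_\sigma\qquad\text{for all }|\sigma|<1. \tag{6}$$

As $\sigma\to1$ this becomes the uncertainty relation. The proof uses neither a rotating-wave nor an adiabatic approximation.

We need two identities. First, let the complex functions $u(s)$ and $v_j(s)$ obey

$$\dot u=-A^Tu+\sum_jv_je_j,\qquad u(t)=z\in\mathbb C^4. \tag{7}$$

Integrating $d(u^\dagger\Sigma_\sigma u)/ds$ with Eq. (4) gives

$$I[u]\equiv\int_0^t\!\Big(u^\dagger Nu+\sum_j\frac{|v_j|^2}{\mu_j}\Big)ds=z^\dagger\Sigma_\sigma(t)z+\sum_j\int_0^t\frac{|v_j-\mu_je_j^T\Sigma_\sigma(s)u|^2}{\mu_j}\,ds. \tag{8}$$

If $u(0)=0$, the same holds with the stationary $\Sigma_\sigma$.

Second, define the positive semidefinite form

$$(O,P)_\sigma=\tfrac{1+\sigma}{2}\langle OP^\dagger\rangle+\tfrac{1-\sigma}{2}\langle P^\dagger O\rangle,$$

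for which $\|z^\dagger(r-\langle r\rangle)\|_\sigma^2=z^\dagger(V+i\sigma\Omega/2)z$. For arbitrary functions $w_j(s)$, introduce the noise operator

$$F=\int_0^t\Big[u^\dagger\xi+\sum_j\Big(w_j^*X_j^{\rm in}-\frac{\sqrt{2\kappa_j}}{G_j}v_j^*Y_j^{\rm in}\Big)\Big]ds. \tag{9}$$

In this form, the pair $(X_j^{\rm in},Y_j^{\rm in})$ has correlation matrix $\frac12(1+i\sigma J)\,\delta(s-s')$. Consequently

$$\|F\|_\sigma^2=I[u]+\frac12\sum_j\int_0^t\Big|w_j-i\sigma\frac{\sqrt{2\kappa_j}}{G_j}v_j\Big|^2ds. \tag{10}$$

### A. Bound for an arbitrary controller

The idea is that a change of the thermal torque can be hidden from the controller by a matching change of the loss noise.

Choose $v_j$ and $w_j$ so that the last terms of Eqs. (8) and (10) vanish, and put $\delta(s)=\Sigma_\sigma(s)u(s)$. Then

$$\dot\delta=A\delta+Nu,\qquad\delta(0)=0,\qquad v_j=\mu_j\delta_{\phi_j}.$$

Multiply the optical terms of arm $j$ in $F$ by $G_j(s)/G_j\le1$. The resulting operator satisfies $\|F\|_\sigma^2\le z^\dagger\Sigma_\sigma(t)z$.

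The inputs are Gaussian and independent of the initial state. By Gaussian integration by parts, $(O,F)_\sigma$ is therefore the derivative of $\langle O\rangle$ under a c-number shift of the inputs, whether or not $O$ is linear in them. The shift is the input correlation matrix applied to the coefficients of $F$. Here it is

$$\xi\to\xi+Nu,\qquad Y_j^{\rm in}\to Y_j^{\rm in}-\frac{G_j(s)\,\delta_{\phi_j}}{\sqrt{2\kappa_j}},\qquad X_j^{\rm in}\to X_j^{\rm in}, \tag{11}$$

with real and imaginary parts treated separately.

The variables $\phi_j$ and $Y_j^{\rm in}$ act on the cavity only through $G_j(s)\phi_j+\sqrt{2\kappa_j}\,Y_j^{\rm in}$. The shifted equations are thus solved by $r\to r+\delta$, with every cavity and controller operator unchanged. It follows that

$$\big(z^\dagger(r-\langle r\rangle),F\big)_\sigma=z^\dagger\delta(t)=z^\dagger\Sigma_\sigma(t)z.$$

The Cauchy-Schwarz inequality now gives $V(t)+i\sigma\Omega/2\ge\Sigma_\sigma(t)$ for every controller and initial state. Letting $t\to\infty$ proves that Eq. (6) is necessary.

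### B. Attainability

Keep $G_j(t)=G_j$, fix the final time $t$, and let the protocol start arbitrarily early. Let $\mathcal F(z)$ be the affine space of operators (9) with smooth $u,w_j$ that vanish before some time. Equations (8) and (10) give

$$\inf_{F\in\mathcal F(z)}\|F\|_\sigma^2=z^\dagger\Sigma_\sigma z. \tag{12}$$

Indeed, the minimizing $u$ decays exponentially into the past. Its tail can be cut off smoothly at arbitrarily small cost, since $u_{L_j}$ determines $u_{\phi_j}$ and $v_j$ through Eq. (7). Because $\|F\|_1^2\le2\|F\|_\sigma^2/(1+\sigma)$, Eq. (12) extends to $\sigma=1$ with $\Sigma_1=0$, and likewise to $\sigma=-1$.

Consider vectors $\mathbf F=(F_1,\dots,F_4)^T$ of Hermitian operators, where $F_a$ belongs to the space $\mathcal F$ of the $a$th basis vector. Let $\mathcal S$ be the set of real symmetric $V$ such that, for some $\mathbf F$,

$$V\ge Z(\mathbf F)\equiv\langle\mathbf F\mathbf F^T\rangle-\tfrac i2\Omega. \tag{13}$$

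The set $\mathcal S$ is convex, since $Z$ is matrix convex in $\mathbf F$.

*Every $V\in\mathcal S$ can be approached.* Set the detunings to zero and divide time into steps of length $\tau$. At each step, swap each cavity mode with one half of a fresh two-mode squeezed vacuum. Store both the other half and the extracted mode. The memory then holds the end-of-step values of $X_j$ and $Y_j$. It also holds copies of both start-of-step values, with errors that vanish as the squeezing grows.

The dynamics is linear, so the contributions of all start-of-step values can be subtracted from every variable. Mark what remains with a tilde. In root mean square, $\tilde X_j=O(\tau^{1/2})$. The radiation torque on $\tilde r$ thus consists of independent kicks of size $O(\tau^{3/2})$, and $\tilde r$ tends to a solution of $\dot{\tilde r}=A\tilde r+\xi$. Up to $O(\tau^{3/2})$, the end-of-step values are

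$$\tilde X_j=\sqrt{2\kappa_j}\int_{\rm step}X_j^{\rm in}\,ds,\qquad \tilde Y_j=\int_{\rm step}\big(G_j\tilde\phi_j+\sqrt{2\kappa_j}\,Y_j^{\rm in}\big)ds.$$

For real $u$, Eq. (7) gives $z^T\tilde r(t)=\int(u^T\xi+\sum_jv_j\tilde\phi_j)\,ds$ in this limit. Subtracting the stored combination $\sum_{j,\,\rm steps}(v_j\tilde Y_j/G_j-w_j\tilde X_j/\sqrt{2\kappa_j})$ leaves Eq. (9). Hence there is a vector $\hat r$ of linear memory observables such that $\mathbf F'=r(t)-\hat r$ tends to $\mathbf F$ in mean square. The squeezing is sent to infinity first, and then $\tau\to0$.

Given $\epsilon>0$, the matrix $V+\epsilon\mathbb 1-Z(\mathbf F')$ is eventually positive. Write it as $\sum_kh_kh_k^\dagger$, and set $n=\sum_k(h_ko_k+h_k^*o_k^\dagger)$ with fresh vacuum modes $o_k$. Since $\hat r$ commutes with $r(t)$,

$$[n_a,n_b]=i\Omega_{ab}-[F'_a,F'_b]=-[\hat r_a,\hat r_b].$$

The four components of $\hat r+n$ therefore commute. Measure them and displace the mirrors by minus the outcomes. Coherent pulses in $X_j$ can do this in an arbitrarily short time.

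The mirrors end in the Gaussian state of $\mathbf F'-n$, whose CM is $V+\epsilon\mathbb 1$. The dependence on their initial variables vanishes as $\tau\to0$. Repeating the protocol therefore gives a periodic steady state that comes arbitrarily close to $V$ once per cycle.

*Every solution of Eq. (6) lies in the closure of $\mathcal S$.* Suppose that a solution $V$ does not. The set $\mathcal S$ is convex, upward closed and consists of positive matrices. Hence there is a real $W=R^2$, with $R>0$, such that ${\rm tr}\,WV<\inf_{V'\in\mathcal S}{\rm tr}\,WV'$. For every $\mathbf F$, the real matrix ${\rm Re}\,Z+R^{-1}|iR({\rm Im}\,Z)R|R^{-1}$ belongs to $\mathcal S$. Therefore

$${\rm tr}\,WV<\inf_{\mathbf F}\max_B\ {\rm tr}[RZR(1+iB)], \tag{14}$$

where $B$ runs over real antisymmetric matrices of operator norm at most one. The function is convex in $\mathbf F$ and affine in $B$, and the set of $B$ is compact and convex. The minimax theorem [24] lets us exchange the two operations.

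For the maximizing $B$, write

$$1+iB=\sum_{k=1}^2\big[(1+\sigma_k)y_ky_k^\dagger+(1-\sigma_k)y_k^*y_k^T\big],$$

with $0\le\sigma_k\le1$ and $y_1,y_1^*,y_2,y_2^*$ orthonormal. Put $z_k=Ry_k$. The real and imaginary parts of $z_1,z_2$ form a basis, so the operators $z_k^\dagger\mathbf F$ range independently over $\mathcal F(z_k)$. By Eqs. (12) and (6), the right side of Eq. (14) equals

$$2\sum_kz_k^\dagger\Big(\Sigma_{\sigma_k}-\frac{i\sigma_k}{2}\Omega\Big)z_k\le2\sum_kz_k^\dagger Vz_k={\rm tr}\,WV.$$

This is a contradiction, and the characterization (6) is proved.

We will also use a version for a single vector $z$ with independent real and imaginary parts. Take these as the first two basis vectors. Choose $V={\rm Re}\,Z+|i\,{\rm Im}\,Z|+\epsilon$ on that $2\times2$ block, and sufficiently large on the complementary block. Then $V\in\mathcal S$, and

$$z^\dagger Vz=\max_{|\sigma|\le1}\big[\|z^\dagger\mathbf F\|_\sigma^2-\tfrac{i\sigma}{2}z^\dagger\Omega z\big]+2\epsilon.$$

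The minimax theorem and Eq. (12) give

$$\inf_{V\in\mathcal S}z^\dagger Vz=\max_{|\sigma|\le1}f_z(\sigma),\qquad f_z(\sigma)=z^\dagger\Big(\Sigma_\sigma-\frac{i\sigma}{2}\Omega\Big)z. \tag{15}$$

The function $f_z$ is concave, being an infimum of affine functions of $\sigma$.

### C. Passive networks

We call a controller *passive* if a finite vector of modes $\mathbf c$, whose first two entries are $a_1,a_2$, obeys

$$\dot{\mathbf c}=-[i\mathsf H(t)+\Gamma(t)]\mathbf c+\tfrac{i}{\sqrt2}\sum_jG_j(t)\phi_j\,\mathbf 1_j+\mathbf c^{\rm in}. \tag{16}$$

Here $\mathbf 1_j$ is the $j$th unit vector, $\mathsf H$ is Hermitian, and $\Gamma\ge\sum_j\kappa_j\mathbf 1_j\mathbf 1_j^T$. The noise is vacuum, with strength $2\Gamma$. This covers Ref. [5] and any time-dependent beam-splitter network of cavities and magnons. We start the network in vacuum, which does not affect a stable steady state.

Propagate $z^\dagger r(t)$ backwards as $u^\dagger r+\sum_k(\alpha_k^*c_k+\beta_k^*c_k^\dagger)$ plus input noise. Then $\alpha(t)=\beta(t)=0$, and $u$ obeys Eq. (7) with $v_j=iG_j(s)(\alpha_j-\beta_j)/\sqrt2$. Moreover,

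$$\dot\alpha=(\Gamma-i\mathsf H)\alpha-\tfrac1{\sqrt2}\sum_jG_j(s)u_{L_j}\mathbf 1_j,$$

and $\beta$ obeys the same equation with $\Gamma-i\mathsf H$ replaced by its complex conjugate. Dropping the nonnegative contribution of the initial mirror state gives

$$z^\dagger\big(V+\tfrac{i\sigma}2\Omega\big)z\ge\int_0^tu^\dagger Nu\,ds+(1+\sigma)n_\alpha+(1-\sigma)n_\beta, \tag{17}$$

where $n_\alpha=\frac12|\alpha(0)|^2+\int\alpha^\dagger\Gamma\alpha\,ds$, and $n_\beta$ is defined likewise with $\Gamma^*$.

The loss implies $n_\alpha\ge\sum_j\int\kappa_j|\alpha_j|^2ds$. Integrating $d|\alpha|^2/ds$ gives the energy balance $n_\alpha=2^{-1/2}\sum_j\int G_j(s)\,{\rm Re}(\alpha_j^*u_{L_j})\,ds$. For $\lambda\ge0$, insert the first relation into the first term of $n_\alpha=(1+\lambda)n_\alpha-\lambda n_\alpha$, and the second relation into the second term. Completing the square yields

$$n_\alpha\ge\sum_j\int_0^t\Big[(1+\lambda)\kappa_j|\alpha_j-\zeta_j|^2-\frac{\lambda^2G_j^2|u_{L_j}|^2}{8(1+\lambda)\kappa_j}\Big]ds,\qquad \zeta_j=\frac{\lambda G_j(s)u_{L_j}}{\sqrt8(1+\lambda)\kappa_j}.$$

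The same holds for $n_\beta$ with the same $\zeta_j$. We also have

$$(1+\sigma)|\alpha_j-\zeta_j|^2+(1-\sigma)|\beta_j-\zeta_j|^2\ge\tfrac12(1-\sigma^2)|\alpha_j-\beta_j|^2.$$

The right side of Eq. (17) is therefore at least $I[u]$, evaluated with $D_j\to D_j[1-\lambda^2C_j/(1+\lambda)]$ and $\mu_j\to\mu_j/(1+\lambda)$. By Eq. (8), Eqs. (5) and (6) hold with $\nu_j^2\to(1+\lambda)/C_j-\lambda^2$, provided these numbers are positive.

For $C_1=C_2=C$, the best choice is $\lambda=1/(2C)$. Passive networks thus obey Eqs. (5) and (6) with $C$ replaced by

$$C_p=\frac{4C^2}{4C+1}. \tag{18}$$

### D. Two modulated YIG spheres

Take identical arms and constant $G$. Define $a_\pm=(a_1\pm a_2)/\sqrt2$, and define $b_\pm$ likewise from $b_j=(\phi_j+iL_j)/\sqrt2$. One sphere $m_+$ couples to $a_+$, as in Ref. [5]. A second sphere $m_-$, placed where the two mode functions have opposite signs, couples to $a_-$. Their bias fields are modulated in antiphase:

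$$H_c=\sum_\pm\Big[\tfrac K2\big(a_\pm^\dagger a_\pm+m_\pm^\dagger m_\pm\big)+g\big(a_\pm^\dagger m_\pm+{\rm h.c.}\big)\pm2K\sin2\theta\cos(2\omega t)\,m_\pm^\dagger m_\pm\Big]. \tag{19}$$

Here $g=\omega-\frac K2\cos2\theta$ and $0<\theta<\pi/4$. A coherent tone at the laser frequency, applied to $m_+$, cancels the mean field that the cavities exert on it. The magnons then have zero mean amplitude, so the modulation leaves $G$ constant. They decay into vacuum at rate $\gamma_m$.

The two sectors decouple, so we drop their index. The polaritons $p=(a+m)/\sqrt2$ and $q=(a-m)/\sqrt2$ lie near the anti-Stokes and Stokes sidebands. Pass to the frame rotating with $\omega(b^\dagger b+p^\dagger p-q^\dagger q)$ and let $\omega\to\infty$. Averaging gives

$$H=Kd^\dagger d-\frac{G}{\sqrt8}\big(p^\dagger b+q^\dagger b^\dagger+{\rm h.c.}\big),\qquad d=p\sin\theta\mp q\cos\theta.$$

Both polaritons decay at rate $\kappa'/2$, where $\kappa'=\kappa+\gamma_m$. Each quadrature of $b=(x+iy)/\sqrt2$ diffuses at rate $D/2$.

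Next let $K\to\infty$. The damped mode $d$ acts on the mirror only at order $G^2/K$ and drops out. The orthogonal mode $c=p\cos\theta\pm q\sin\theta$ remains, with

$$H=-g_\pm X_cx-g_\mp Y_cy,\qquad g_\pm=\frac{G}{\sqrt8}(\cos\theta\pm\sin\theta).$$

This system is stable because $g_+g_->0$. In the $+$ sector, the stationary moments obey

$$4g_-\langle xY_c\rangle=D,\qquad 2g_+\langle xY_c\rangle=\kappa'\big(\langle Y_c^2\rangle-\tfrac12\big),\qquad g_+\langle x^2\rangle=g_-\langle Y_c^2\rangle+\tfrac{\kappa'}2\langle xY_c\rangle.$$

Exchanging $g_+$ and $g_-$ gives $\langle y^2\rangle$, and also the $-$ sector. The result is $2\langle x_+^2\rangle=2\langle y_-^2\rangle=\Lambda_-$ and $2\langle y_+^2\rangle=2\langle x_-^2\rangle=\Lambda_+$, with no cross correlations, where

$$\Lambda_\pm=\frac{1+\eta\pm\sin2\theta}{\cos2\theta}+\frac{D}{\kappa'},\qquad\eta=\frac{2\kappa'D}{G^2}. \tag{20}$$

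The rotating frame acts locally on the mirrors, so their correlation measures are constant in time.

## IV. Quantum correlations

Steering and entanglement can both be read from the condition

$$V+\tfrac i2(k_1J\oplus k_2J)\ge0. \tag{21}$$

Put $\chi=\sqrt{1-\sigma^2}$. By Eq. (5), the matrices $\Sigma_{\sigma,j}\pm\frac i2\chi\nu_jJ$ are positive semidefinite and singular. Equation (6) therefore implies Eq. (21) for

$$k_1=\sigma-\chi\nu_1,\qquad k_2=\sigma+\chi\nu_2. \tag{22}$$

For a non-Gaussian state, the measures below refer to its CM. They do not bound correlations that second moments cannot detect.

### A. Gaussian quantum steering

Let $V_1$ be the block of mirror 1. The steerability is $S_{1\to2}=\max\{0,-\ln k_S\}$, with $k_S=2\sqrt{\det V/\det V_1}$ [25]. By the Schur complement, $k_S$ is the largest $k$ for which Eq. (21) holds with $(k_1,k_2)=(0,k)$. Choosing $\sigma/\chi=\nu_1$ in Eq. (22) gives

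$$k_S\ge\frac{\nu_1+\nu_2}{\sqrt{1+\nu_1^2}}. \tag{23}$$

### B. Quantum entanglement

The logarithmic negativity is $E=\max\{0,-\ln k_E\}$, where $k_E/2$ is the smallest symplectic eigenvalue of the partially transposed CM [26]. Equivalently, $k_E$ is the largest $k$ for which Eq. (21) holds with $(-k,k)$. Choosing $\sigma/\chi=(\nu_1-\nu_2)/2$ gives

$$k_E\ge\frac{\nu_1+\nu_2}{\sqrt{4+(\nu_1-\nu_2)^2}}. \tag{24}$$

## V. Results and discussion

We first show that Eqs. (23) and (24) are tight whenever their right sides are below one. In either case this requires $\nu_1\nu_2<1$.

Let $\sigma_0,\chi_0$ be the values used to derive the bound, and let $k$ be its right side. Take $z=z_1\oplus z_2$, where $z_j$ is a null vector of $\Sigma_{\sigma_0,j}+\frac i2(-1)^j\chi_0\nu_jJ$. The numbers $\ell_1=iz_1^\dagger Jz_1$ and $\ell_2=-iz_2^\dagger Jz_2$ are positive, and

$$f_z(\sigma)\ge\tfrac12\big[(\chi\nu_1-\sigma)\ell_1+(\chi\nu_2+\sigma)\ell_2\big], \tag{25}$$

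with equality at $\sigma_0$.

Scale $z_1$ and $z_2$ so that $\ell_1(\chi_0+\sigma_0\nu_1)=\ell_2(\chi_0-\sigma_0\nu_2)$. Both brackets are positive, because $-\nu_2\le\sigma_0/\chi_0\le\nu_1$ and $\nu_1\nu_2<1$. The right side of Eq. (25) is then stationary at $\sigma_0$. The smooth function $f_z$ touches it there and is concave, so $\sigma_0$ maximizes $f_z$.

By Eq. (15), reachable states bring $z^\dagger Vz$ arbitrarily close to $k\ell_2/2$ in the steering case, and to $k(\ell_1+\ell_2)/2$ in the entanglement case. On the other hand, Eq. (21) requires $z^\dagger Vz\ge k_S\ell_2/2$ and $z^\dagger Vz\ge k_E(\ell_1+\ell_2)/2$, respectively. The bounds are therefore approached, and the suprema over all controllers are

$$\boxed{E^{\max}=\max\Big\{0,\ \ln\frac{\sqrt{4+(\nu_1-\nu_2)^2}}{\nu_1+\nu_2}\Big\},\qquad S^{\max}_{1\to2}=\max\Big\{0,\ \ln\frac{\sqrt{1+\nu_1^2}}{\nu_1+\nu_2}\Big\}.} \tag{26}$$

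Entanglement is possible exactly when $C_1C_2>1$, so a good arm can compensate for a poor one. Mirror 1 can steer mirror 2 exactly when $\nu_2^2+2\nu_1\nu_2<1$. If this holds but fails with the indices exchanged, every Gaussian-steerable steady state is one-way steerable. At given $C_1$ and $C_2$, the mirror frequencies play no role.

We turn to the YIG scheme. Its state has $k_E=\Lambda_-$ and, in both directions, $k_S=2\Lambda_+\Lambda_-/(\Lambda_++\Lambda_-)$. The entanglement is largest at $\sin2\theta=1/(1+\eta)$, where

$$k_E=\sqrt{2\eta+\eta^2}+D/\kappa'. \tag{27}$$

Now let $D/\kappa\to0$ and $\gamma_m/\kappa\to0$ at fixed $C$. Then $\eta=1/(2C)$ and $2\eta+\eta^2=1/C_p$, so $k_E=C_p^{-1/2}$. In the same limit,

$$k_S=\frac{C_p^{-1}+\cos^22\theta}{\sqrt{1+C_p^{-1}}\,\cos2\theta}.$$

For $C_p>1$, its minimum is $2/\sqrt{1+C_p}$, reached at $\cos2\theta=C_p^{-1/2}$. Both values saturate the passive bounds. No passive network of any size does better than two spheres, and the optimal steering is reached in both directions at once. For equal cooperativities the results are:

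| Controller | Optimal $E$ | $E>0$ requires | Optimal $S$ | $S>0$ requires |
|---|---|---|---|---|
| Arbitrary | $\frac12\ln C$ | $C>1$ | $\frac12\ln\frac{1+C}{4}$ | $C>3$ |
| Passive | $\frac12\ln C_p$ | $C>\frac{1+\sqrt2}{2}$ | $\frac12\ln\frac{1+C_p}{4}$ | $C>\frac32+\sqrt3$ |

The first row is approached once per cycle by an idealized controller. The second is maintained continuously, in the regime $D,\gamma_m\ll\kappa$ and $\kappa,G\ll K\ll\omega$. The two rows differ by at most $\frac12\ln(C/C_p)\le1/(8C)$. At large cooperativity, squeezed light, feedback and nonlinear elements can therefore add almost nothing to the YIG scheme.

The table also shows that the scaling $k_E\propto C^{-1/2}$, familiar from reservoir engineering [8,9], cannot be improved in this geometry. To compare with Ref. [11], identify its sensing noise with the loss-induced imprecision $\kappa/G^2$. In its notation $C=(\Omega_x/2\Omega_F)^2$, and $C>1$ means that force and sensing noise together fall below the standard quantum limit in some band. The homodyne protocol of Ref. [11] needs a further margin, and gives $0.35$ bit at $C\simeq7.6$. Equation (26) shows that no margin is needed, and gives about $1.5$ bit at that value.

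Finally, consider the device of Ref. [5]. Since $D\simeq2k_BT/\hbar Q$, we have

$$C=T_0/T,\qquad T_0=\frac{\hbar QG^2}{8k_B\kappa}. \tag{28}$$

Entanglement ends at $T_0$ and steering at $T_0/3$. That work uses 40 ng mirrors of radius 10 µm, with $\omega/2\pi=10$ MHz and $Q=2\times10^6$. Its cavities have length $L=1$ mm, finesse $5\times10^3$, topological charge 100 and input power 50 mW. We read its wavelength, printed as 810 µm, as 810 nm, and take $\kappa=\pi c/(2L\times\text{finesse})\simeq9.4\times10^7\ {\rm s^{-1}}$. Resonant driving gives the largest coupling, $G\simeq8.1\times10^7\ {\rm s^{-1}}$, and hence $T_0\simeq130$ K.

With these parameters, no mediator yields Gaussian entanglement at 300 K. The contrary report in Ref. [5] can be traced to stability. For identical arms, the antisymmetric modes decouple from the single magnon. At effective cavity detuning $\Delta$, their characteristic polynomial is

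$$(s^2+\gamma s+\omega^2)\big[(s+\kappa)^2+\Delta^2\big]-\omega\Delta G^2.$$

At the working point $\Delta\simeq-\omega$, the Routh-Hurwitz criterion requires $G^2<\gamma\kappa(\kappa^2+4\omega^2)/2\omega^2$ to leading order in $\gamma$. This is violated by more than five orders of magnitude, for either reading of the wavelength. The solution of the Lyapunov equation at that point is therefore not a steady state.

Room-temperature correlations are nevertheless allowed for the same mirrors and laser power. At finesse $2.5\times10^4$, $T_0$ grows by a factor of 25, so that $C\simeq11$ at 300 K. Equation (26) then gives $E^{\max}\simeq1.20$ and $S^{\max}\simeq0.55$. These values refer to the controller of Sec. III B. The YIG scheme needs $D\ll\omega$, and hence a lower temperature or a higher $Q$. It also assumes, as Ref. [5] does, a direct photon-magnon exchange coupling.

## VI. Conclusion

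We have determined all late-time covariance matrices of two rotating mirrors in lossy cavities, for arbitrary control of the cavity fields. This replaces the study of particular mediators by closed expressions for the optimal Gaussian entanglement and steering, and for the temperatures at which they vanish. Passive networks obey a slightly stronger bound, which two modulated YIG spheres saturate in the resolved-sideband, low-loss limit. The results assume linearized coupling, white thermal noise and high mechanical $Q$. Whether entanglement invisible to second moments can persist for $C_1C_2\le1$ is not settled here.

## References

[1] C. F. Ockeloen-Korppi et al., Nature 556, 478 (2018).
[2] M. Bhattacharya and P. Meystre, Phys. Rev. Lett. 99, 153603 (2007).
[3] F. Wang, K. Shen and J. Xu, New J. Phys. 24, 123044 (2022).
[4] A. Sohail et al., Ann. Phys. (Berlin) 535, 2300087 (2023).
[5] N. Chabar, M. Amghar, S. K. Singh and M. Amazioug, arXiv:2409.05111.
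[6] Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. 110, 253601 (2013).
[7] H. Tan, G. Li and P. Meystre, Phys. Rev. A 87, 033829 (2013).
[8] A. Kronwald, F. Marquardt and A. A. Clerk, Phys. Rev. A 88, 063833 (2013).
[9] M. J. Woolley and A. A. Clerk, Phys. Rev. A 89, 063805 (2014).
[10] J. Li, G. Li, S. Zippilli, D. Vitali and T. Zhang, arXiv:1610.07261.
[11] H. Müller-Ebhardt, H. Rehbein, R. Schnabel, K. Danzmann and Y. Chen, Phys. Rev. Lett. 100, 013601 (2008).
[12] H. M. Wiseman and A. C. Doherty, Phys. Rev. Lett. 94, 070405 (2005).
[13] M. G. Genoni, S. Mancini and A. Serafini, arXiv:1203.3831.
[14] D. Kafri and J. M. Taylor, arXiv:1311.4558.
[15] A. Li, D. Miki and Y. Chen, arXiv:2605.26215.
[16] M. Tsang, H. M. Wiseman and C. M. Caves, Phys. Rev. Lett. 106, 090401 (2011).
[17] H. Miao, N. D. Smith and M. Evans, Phys. Rev. X 9, 011053 (2019).
[18] K. Yamagata, arXiv:2106.06294.
[19] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).
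[20] K. Yamaguchi and H. Tajima, arXiv:2609.31601.
[21] X. Zuo, Z.-Y. Fan, H. Qian, R.-C. Shen and J. Li, arXiv:2303.15217.
[22] J. Xu et al., Phys. Rev. Lett. 125, 237201 (2020).
[23] R. E. Kalman and R. S. Bucy, J. Basic Eng. 83, 95 (1961).
[24] M. Sion, Pacific J. Math. 8, 171 (1958).
[25] I. Kogias, A. R. Lee, S. Ragy and G. Adesso, Phys. Rev. Lett. 114, 060403 (2015).
[26] G. Vidal and R. F. Werner, Phys. Rev. A 65, 032314 (2002).
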